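\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\Y}{\mathcal Y}
\newcommand{\inv}{^{-1}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\title{Recovering abelian $2$-groups from their automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that a non-zero abelian $2$-group, of any cardinality, is determined up to isomorphism by its automorphism group, regarded as an abstract group.
For odd primes the corresponding statement is due to Leptin and Liebert.
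The proof locates certain stabilizers inside the automorphism group and rebuilds the abelian group from their orbits.
\end{abstract}
\maketitle

\section{Introduction}
Let $p$ be a prime and let $A$ be an abelian $p$-group.
Write $E$ for its endomorphism ring and $G$ for its automorphism group.
By the Baer--Kaplansky theorem \cite[\S108]{Fuchs}, the ring $E$ determines $A$ up to isomorphism.
It is an old question whether the group $G$ already does so.

Leptin \cite{Leptin} gave an affirmative answer for $p\geq5$ in 1960, and Liebert \cite{Liebert} extended it to $p\geq 3$.
For odd $p$, an involution in $G$ amounts to a decomposition of $A$ into two summands.
This fails for $p=2$, and $G$ may even be a $2$-group.
Hausen, Praeger and Schultz \cite{HPS} showed that in most cases the Jacobson radical of $E$, as a ring, determines $A$.
Schultz \cite{Schultz} proposed an argument for all primes based on the largest normal $p$-subgroup of $G$.
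To our knowledge that argument has a gap which has not been repaired, and the case $p=2$ has remained open; later work such as \cite{BR} still excludes it.
In this paper we settle that case (Theorem~\ref{thm:main}):
\begin{theorem*}
Non-zero abelian $2$-groups with isomorphic automorphism groups are isomorphic.
\end{theorem*}
The zero group has to be left out, since $\Aut(\Z/2\Z)$ is trivial.

Our description of stabilizers resembles one which Anilkumar and Prasad \cite{AP} used to classify orbits of pairs.
They write the stabilizer of an element as a group of block matrices $1+u$, where $u$ annihilates the element and invertibility depends on a single block.
The orbits of the stabilizer are then described by cosets of characteristic subgroups.
We use descriptions of this kind twice.
The pointwise stabilizers of the subgroups $2^kA$ yield the multiplicities of the cyclic summands of $A$.
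The stabilizer of a complement to a large cyclic summand contains a group which acts simply transitively on a coset of $A[2^k]=\{a\mid 2^ka=0\}$, and these groups can be glued together to give $A$.

The difficulty is to recognize such stabilizers in the abstract group $G$.
The key result (Theorem~\ref{thm:key}) does this for the stabilizer of $2^kA$, up to scalars and an index of at most two.
It excludes a few families, which are dealt with in Section~\ref{sec:small}.
This suffices when the reduced part of $A$ is bounded (Theorem~\ref{thm:invariants}).
For the remaining groups we use involutions, as Leptin and Liebert do.
Each time that a division by $2$ is called for, we replace $A$ by $2A$, which Theorem~\ref{thm:key} permits.
After fifteen such replacements, a direct limit modelled on the proof of the Baer--Kaplansky theorem completes the argument.

\section{Multiplicities}
This section collects the facts about abelian groups and linear groups that we need.
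The standard ones can be found in Fuchs \cite{Fuchs}.
From now on $p=2$, and the zero group counts as both cyclic and divisible.

Let $D$ be the largest divisible subgroup of $A$. It is a direct sum of copies of $\Z(2^\infty)$, whose number is its rank.
For $k\geq1$ put
\begin{equation*}
V_k=(2^{k-1}A)[2]/(2^kA)[2],\qquad m_k=m_k(A)=\dim_{\F_2}V_k .
\end{equation*}
We call the cardinals $m_k$ (the finite-height Ulm invariants) the \emph{multiplicities} of $A$.
Note that $m_k(2A)=m_{k+1}(A)$.
For every $k$ there is a decomposition
\begin{equation}\label{eq:split}
A=A_1\oplus\dotsb\oplus A_k\oplus A'',\qquad A''[2]\subset 2^kA'',
\end{equation}
in which $A_j$ is a sum of $m_j$ cyclic groups of order $2^j$.
Let $b$ be the supremum of the $k$ with $m_k\neq0$, or $0$ if there are none.
If $b<\infty$, then $A=F\oplus D$, where $F=A_1\oplus\dotsb\oplus A_b$ has exponent $2^b$.
An idempotent of $E$ is called \emph{cyclic of length $n$} if its image is cyclic of order $2^n$.
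If $b=\infty$, there is a sequence of mutually orthogonal cyclic idempotents whose lengths increase as fast as we please.

\begin{lemma}\label{lem:extend}
Let $X$ and $Y$ be abelian $2$-groups.
Every homomorphism $2^kX\to2^kY$ extends to a homomorphism $X\to Y$.
If $m_j(X)=m_j(Y)$ for $j\leq k$, then every isomorphism $2^kX\to 2^kY$ extends to an isomorphism $X\to Y$.
\end{lemma}
\begin{proof}
This is classical. By induction we may take $k=1$.
To extend $f$, lift a basis of $X/2X$ to elements $x_i$ and send $x_i$ to any half of $f(2x_i)$.
For the second assertion, (\ref{eq:split}) lets us assume that $X[2]\subset2X$ and $Y[2]\subset2Y$.
Any extension is then injective on $X[2]$, hence injective.
It is onto, because $2y=f(2x)$ implies $y-f(x)\in Y[2]\subset 2Y$.
\end{proof}

\begin{lemma}\label{lem:radical}
If $F$ is bounded, then the largest normal $2$-subgroup of $\Aut F$ is the kernel of the surjection $\Aut F\to\prod_k\GL(V_k)$.
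\end{lemma}
\begin{proof}
The kernel is $1+J$, where $J$ is the ideal of endomorphisms which vanish on each $V_k$.
As $J^b$ kills $F[2]$, the ideal $J$ is nilpotent, so $1+J$ is a $2$-group.
It remains to see that a normal $2$-subgroup of $\GL(V)$ is trivial for every $\F_2$-space $V$.
Otherwise it contains a non-trivial commutator with a transvection.
It then meets a subgroup $\GL(V_0)\times 1$, with $V_0$ finite, in a non-trivial normal $2$-subgroup.
This is impossible, as $\GL(V_0)$ is irreducible on $V_0$.
\end{proof}

To read off dimensions we attach an invariant $\rho(H)$ to an arbitrary group $H$.
If there is a largest odd number $r$ among the orders of elements of $H$, put $\rho(H)=\log_2(r+1)$.
Otherwise let $\rho(H)$ be the supremum of the cardinalities of families of pairwise commuting non-abelian subgroups of order $21$.
For any abelian $2$-group, $S$ will denote the group of \emph{scalars}, that is, multiplications by $2$-adic units.

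\begin{lemma}\label{lem:rho}
Let $V$ be an $\F_2$-space of dimension $m$.
If there is a split surjection $H\to\GL(V)$ whose kernel has no non-trivial element of odd order, then $\rho(H)=\max(m,1)$.
If $D\neq0$ is divisible, then $\rho(\Aut(D)/S)$ is the rank of $D$.
\end{lemma}
\begin{proof}
Subgroups of odd order in $H$ map injectively to $\GL(V)$.
When $1\leq m<\infty$, the largest order of an element of $\GL(V)$ is $2^m-1$, attained by a generator of $\F_{2^m}^\times$.
When $m$ is infinite, permutation matrices give elements of all odd orders, and $m$ pairwise commuting non-abelian subgroups of order $21$.
For the upper bound we use an argument of the kind found in McKenzie \cite{McKenzie}.
In the image of the $i$th subgroup choose $g_i,h_i$, and choose $v_i\in V$, such that $g_ih_iv_i\neq h_ig_iv_i$.
If the tuples $(v_i,g_iv_i,h_iv_i,g_ih_iv_i,h_ig_iv_i)$ agreed for two indices $i\neq j$, then $g_i$ and $h_j$ would not commute.
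So there are at most $|V|^5=m$ indices.

For the last assertion use the map $\Aut(D)/S\to\GL(D[2])$.
Its kernel $(1+2\End D)/S$ has no odd torsion: for odd $r$, scalars have scalar $r$th roots, and $1+h+\dotsb+h^{r-1}$ is invertible for $h\in1+2\End D$.
The elements used above lift to $\Aut D$, as permutations of summands or as roots of unity in an unramified extension of $\Z_2$.
\end{proof}

\section{Stabilizers of the subgroups $2^kA$}
Let $K_k=K_k(A)$ be the pointwise stabilizer of $2^kA$ in $G$. Thus
\begin{equation*}
K_k=\{1+x\in G\mid 2^kx=0\},
\end{equation*}
and $G/K_k=\Aut(2^kA)$ by Lemma~\ref{lem:extend}.
For $k\geq1$ the set $1+2^kE$ is a subgroup of $G$.
It commutes with $K_k$, and the squares of its elements lie in $1+2^{k+1}E$.

We write $[x,y]=xy-yx$.
For $\phi\in\Hom(A,\Z/2^n\Z)$ and $a\in A[2^n]$, let $a\otimes\phi$ be the endomorphism $v\mapsto\phi(v)a$; we call $n$ its \emph{modulus}.

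Take $A=A_1\oplus A''$ as in (\ref{eq:split}), and let
\begin{equation*}
N=\Hom\big(A/(2A+A[2]),\,2A\cap A[2]\big)=\Hom(A''/2A'',A''[2]),
\end{equation*}
regarded as an ideal of $E$.
The next lemma is the analogue for $2A$ of the description of stabilizers in \cite{AP}.

\begin{lemma}\label{lem:block}
The group $K_1$ consists of the matrices
\begin{equation*}
\mat wyz{1+u},
\end{equation*}
where $w\in\GL(A_1)$, $y\in\Hom(A'',A_1)$, $z\in\Hom(A_1,A'')$ and $u\in N$.
Those with $w=1$ form a normal $2$-subgroup $O$, whose derived subgroup lies in $1+N$.
If $m_1=0$, then $K_1=1+N$ is abelian.
If $m_1>0$, then $1+a\otimes\phi$ is a commutator in $O$ for all $a\in A''[2]$ and $\phi\in\Hom(A'',\Z/2\Z)$.
\end{lemma}
\begin{proof}
The endomorphisms fixing $2A$ pointwise are the displayed matrices with $w$ arbitrary.
Those with $w=1$ form a set $1+I$, where $I$ is an ideal with $2I=0$, $I^2\subset N$ and $IN=NI=0$.
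So they form a $2$-group with the stated derived subgroup.
Since $w$ is the action on $V_1$, a displayed matrix is invertible exactly when $w$ is.
Finally, choose $a_1\in A_1$ and $\alpha:A_1\to\Z/2\Z$ with $\alpha(a_1)=1$.
The commutator of $1+a\otimes\alpha$ and $1+a_1\otimes\phi$ is $1+a\otimes\phi$.
\end{proof}

The following are elementary abelian normal subgroups of $G$ contained in $K_1$:
\begin{align*}
M_1&=1+\Hom(A/2A,\,2A\cap A[2]),\\
M_2&=1+\Hom(A/(2A+A[2]),\,A[2]).
\end{align*}

\begin{lemma}\label{lem:congruence}
Let $g\in G$.
\begin{enumerate}
\item Let $X,Y$ be characteristic subgroups with $A/X$ and $Y$ non-zero and elementary. If $g$ commutes with $\Hom(A/X,Y)$, then it acts trivially on $A/X$ and on $Y$.
\item If $g$ acts trivially on $A/2A$ and on $A[2]$, then $g\in1+2E$.
\item If $b\geq2$ and $g$ commutes with $M_1$ and $M_2$, then $g\in1+2E$.
\end{enumerate}
\end{lemma}
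\begin{proof}
For a non-zero $a\otimes\phi$ of modulus $1$, the equation $ga\otimes\phi=a\otimes\phi g$ forces $ga=a$ and $\phi g=\phi$. This gives (1).
In (2), the rule $2a\mapsto(g-1)a$ defines an endomorphism of $2A$. If $x$ extends it to $A$, then $g=1+2x$.
In (3), $2A$ is not divisible, so the four groups in the definitions of $M_1$ and $M_2$ are non-zero, and (1) and (2) apply.
\end{proof}

We now single out a set $\Y$ of endomorphisms of square zero.
\begin{itemize}
\item If $b=\infty$, it consists of all $a\otimes\phi$ of modulus at least $4$ with $\phi(a)=0$.
\item If $b<\infty$, it consists of all $a\otimes\phi$ of modulus $b$ with $\phi(a)=0$, and all $y$ with $y^2=0$ and $yA\subset D$.
\end{itemize}
Call $A$ \emph{special} if $b<\infty$ and $D$ has rank one, and in that case let $e_D$ be the projection onto $D$ along $F$.
If $A$ is special with $b\geq1$ and $m_b=1$, let $\omega$ be the endomorphism with kernel $D+A[2^{b-1}]$ and image $D[2]$.
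In all other cases let $\omega=0$.
Put
\begin{equation*}
\tilde S(A)=S\cup S(1+\omega),\qquad
\tilde K_k=\{g\in G\mid g|_{2^kA}\in\tilde S(2^kA)\}.
\end{equation*}
The index of $SK_k$ in $\tilde K_k$ is at most two, and is one unless $A$ is special.
The following is a variant of the classical computation of the centre of $G$ \cite[\S115]{Fuchs}.

\begin{lemma}\label{lem:commutant}
Let $g\in G$ and $k\geq0$, and suppose that $2^k[g,y]=0$ for all $y\in\Y$.
\begin{enumerate}
\item If $A$ is not special, then $g\in SK_k$.
\item If $A$ is special, then for some $s\in S$ the map $2^k(g-s)$ kills $D$ and has image in $D$. If also $2^{k+1}[g,e_D]=0$, then $g\in\tilde K_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $A=\langle c\rangle\oplus A'$, where $c$ has order $2^n$, and let $\phi$ be the coordinate of $c$.
If $a\in A'[2^n]$ and $a\otimes\phi\in\Y$, then evaluating the hypothesis at $c$ gives
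\begin{equation}\label{eq:scalar}
2^kga=2^k\phi(gc)a.
\end{equation}

Let $b=\infty$, and let $X\subset A$ be a finite subgroup.
Take orthogonal cyclic idempotents $e_i$ of increasing lengths, and compose them with embeddings $e_iA\to\Z(2^\infty)$ to get characters $\chi_i$.
There are arbitrarily large $i<j$ such that $\chi_i=\chi_j$ on $X$.
Then $A=e_jA\oplus\ker(\chi_j-\chi_i)$, and the second summand contains $X$.
By (\ref{eq:scalar}), $g$ acts on $2^kX$ as an integer.
Since $X$ is arbitrary, $g$ is scalar on $2^kA$.

Let $A$ be bounded, and take $n=b$.
By (\ref{eq:scalar}), $g$ acts on $2^kA'$ as $s=\phi(gc)$.
Using $y=c\otimes\chi$ with $\chi\in\Hom(A',\Z/2^b\Z)$ we get $\chi(2^kgc)=0$.
These $\chi$ separate the points of $A'$, so $2^kgc=2^ksc$.

Finally let $b<\infty$ and $D\neq0$.
Let $e$ be a projection onto a summand $X\cong\Z(2^\infty)$, and write $ege=se$ with $s\in\Z_2$.
Put $\psi=2^k(g-s)$.
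For $y\in eE(1-e)$ we have $y\psi=-2^ke[g,y]=0$.
The common kernel of these $y$ is $X$, so $\psi A\subset X$, and then $\psi X=0$. In particular $s$ is a unit.
If there is a second such summand $X'$ with $X\cap X'=0$, giving $s'$ and $\psi'$, then $\psi-\psi'=2^k(s'-s)$ maps $X$ into $X\cap X'$.
Hence $s=s'$ and $\psi=\psi'=0$.
Otherwise $A$ is special and $X=D$.
The additional hypothesis says that $2\psi=0$.
If $F=\langle c\rangle\oplus F'$ with $c$ of order $2^b$, then $[\psi,a\otimes\phi]=0$ gives $\psi a=0$ for all $a\in F'$.
This holds for every such decomposition, so $\psi\in\{0,\omega\}$, and $g\in\tilde K_k$.\end{proof}

\section{Elementary abelian normal subgroups}
In this section we recognize the stabilizers $K_k$ in terms of the group law of $G$.
Let $\Omega$ be the subgroup generated by all elementary abelian normal $2$-subgroups of $G$, and let $W$ be its centralizer.
Let $C_0$ be the centre of $G$, and for $k\geq1$ put
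\begin{equation*}
C_k=C_G\big(\{w^{2^{k-1}}\mid w\in W\}\big).
\end{equation*}
Then $C_0\subset C_1\subset\dotsb$.
Every isomorphism between automorphism groups respects $\Omega$, $W$ and the $C_k$.

\begin{lemma}\label{lem:identity}
Let $y\in E$ satisfy $y^2=0$, and let $g$ lie in an elementary abelian $2$-subgroup of $G$ normalized by $1+y$. Then
\begin{equation*}
2[g,y]g=[g,ygy]\quad\text{and}\quad4[g,y]=0.
\end{equation*}
\end{lemma}
\begin{proof}
Put $y'=gyg$.
The element $g(1+y)g(1-y)=(1+y')(1-y)$ lies in the subgroup, so it equals its inverse $(1+y)(1-y')$.
Thus $2(y'-y)=y'y-yy'$, which is the first identity.
Replacing $y$ by $-y$ changes the sign of the left side only, and this gives the second.
\end{proof}

Call $A$ \emph{regular} if one of the following holds:
\begin{equation*}
4\leq b\leq\infty;\qquad b=3\text{ and }D\neq0;\qquad b=2\text{ and }D=0.
\end{equation*}

\begin{theorem}\label{thm:key}
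If $A$ is regular, then $1+2y\in W$ for all $y\in\Y$, and
\begin{equation*}
SK_k\subset C_k\subset\tilde K_k\quad\text{for all }k\geq0.
\end{equation*}
For $k=0$ these inclusions hold for every $A$.
\end{theorem}
\begin{proof}
A central element commutes with each $1+y$ and, if $A$ is special, with $1-2e_D$.
So the case $k=0$ follows from Lemma~\ref{lem:commutant}.

Let $A$ be regular, and let $g$ lie in an elementary abelian normal $2$-subgroup.
We claim that $2[g,y]=0$ for all $y\in\Y$.
If $b=2$ and $D=0$, then $g$ is trivial on $2A=V_2$ by Lemma~\ref{lem:radical}, and the claim follows.
In the other cases, Lemmas~\ref{lem:identity} and~\ref{lem:commutant} give a scalar $s$ such that $g=s$ on $D$ and $4(g-s)A\subset D$.
If $yA\subset D$, then $ygy=sy^2=0$, so $2[g,y]=0$ by Lemma~\ref{lem:identity}.
If $y=a\otimes\phi$ has modulus $n$, then
\begin{equation*}
ygy=\tau y,\quad\text{where }\tau=\phi(ga)=\phi((g-s)a)\in\Z/2^n\Z .
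\end{equation*}
By Lemma~\ref{lem:identity} it is enough to show that $4$ divides $\tau$.
Since $\phi$ kills $D$, we have $4\tau=0$, which settles the case $n\geq4$.
There remains the case $n=b=3$, $D\neq0$.
For $z\in\Hom(F,D)$ we already know that $2z(g-s)=-2[g,z]=0$.
Hence $2(g-s)A\subset D$ and $2\tau=0$, which again suffices.

The claim says that $1+2y\in W$.
If $A$ is special, it also gives $2g=2s+\psi$ with $\psi\in\Hom(F,D)$, by Lemma~\ref{lem:commutant}.
Multiplying on the left by $g$ and using $g^2=s^2=1$, we find that $2\psi=0$.
So $4g=4s$, and therefore $1+4e_D\in W$.

Now let $k\geq1$.
An element of $C_k$ commutes with $(1+2y)^{2^{k-1}}=1+2^ky$.
If $A$ is special it also commutes with $1+(5^{2^{k-1}}-1)e_D$, where the coefficient has $2$-adic valuation $k+1$.
Thus $C_k\subset\tilde K_k$ by Lemma~\ref{lem:commutant}.
On the other hand, $W\subset1+2E$ by Lemma~\ref{lem:congruence}.
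So the elements $w^{2^{k-1}}$ lie in $1+2^kE$ and commute with $SK_k$.
\end{proof}

\begin{example}
Some hypothesis is needed in Theorem~\ref{thm:key}.
For $A=\Z(2^\infty)\oplus\Z/4\Z$ we have $G=S\times K_2$, where $K_2$ is dihedral of order $8$.
The group $K_1$ is one of its two Klein four-subgroups, and an automorphism of $G$ exchanges the two.
\end{example}

We say that $G$ \emph{determines} an invariant if any two non-zero abelian $2$-groups with isomorphic automorphism groups share that invariant.

\begin{lemma}\label{lem:b}
The group $G$ determines $b$ and, if $b<\infty$, the rank of $D$.
If $1\leq b<\infty$ and $D\neq0$, then $\bigcup_kC_k$ is the group
\begin{equation*}
H=S\times\big((1+\Hom(F,D))\rtimes\Aut F\big)
\end{equation*}
of automorphisms which are scalar on $D$.
\end{lemma}
\begin{proof}
The centre of $G$ is finite exactly when $A$ is bounded, and its order is then $2^{b-1}$.
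So assume that $A$ is unbounded.
If $b=0$, then $\Omega=\{\pm1\}$ by Lemmas~\ref{lem:identity} and~\ref{lem:commutant}, and the rank of $D$ is $\rho(G/C_0)$.
If $b\geq1$, then $\Omega$ contains $\{\pm1\}\times M_1$ with $M_1\neq1$.
Thus $G$ distinguishes these cases, and we may assume that $b\geq1$.

We have
\begin{equation}\label{eq:powers}
w^{2^{k-1}}\in1+2^kE\quad\text{for all }w\in W\text{ and }k\geq2.
\end{equation}
For $b\geq2$ this follows from Lemma~\ref{lem:congruence}(3).
For $b=1$, the element $w$ commutes with $M_1$, so it is trivial on $D[2]$ and on $A/D$.
Its square is then trivial on $F$ and lies in $1+4\End D$ on $D$, which gives (\ref{eq:powers}).

Consider the supremum of the orders of torsion elements of $W$.
If $b=\infty$, it is infinite, because of the elements $1+2y$.
If $b<\infty$, put $k=\max(b,2)$.
The group $1+2^kE=1+2^k\End D$ is torsion-free, so the supremum is at most $2^{k-1}$.
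This value is attained by $-1$ if $b\leq2$, and by some $1+2y$ with $y\in\Hom(F,D)$ if $b\geq3$.
Hence $G$ determines $\max(b,2)$.

Let $b<\infty$. By (\ref{eq:powers}), $C_k\supset SK_k=H$ for large $k$.
Conversely, $1+4y\in W$ for $y\in\Y$ by Lemma~\ref{lem:identity}, so $C_k\subset H$ by Lemma~\ref{lem:commutant}.
The rank of $D$ is now $\rho(G/H)$.
Finally, the largest normal $2$-subgroup of $H$ is abelian if $b=1$, by Lemma~\ref{lem:radical}.
It is non-abelian if $b=2$, since it contains $1+\Hom(F,D)$ and $-1\in\Aut F$.
\end{proof}

\section{The layers of the automorphism group}\label{sec:layers}
For regular $A$, the multiplicities can be read from the \emph{layers} $L_k=C_k/C_{k-1}$.

\begin{lemma}\label{lem:layers}
Let $A$ be regular and $k\geq1$.
\begin{enumerate}
\item $\rho(L_k)=\max(m_k,1)$.
\item If $m_k=0$, then $L_k$ is abelian or has order at most $8$.
\item If $m_k>0$ and $2^kA$ is neither cyclic nor divisible, then $L_k$ is non-abelian of order at least $16$.
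\item If $A$ is bounded, then $L_k=1$ if and only if $2^{k-1}A$ is cyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
We use only the inclusions of Theorem~\ref{thm:key}.
These pass to $G/K_{k-1}=\Aut(2^{k-1}A)$, so we may replace $A$ by $2^{k-1}A$ and take $k=1$.

By Lemma~\ref{lem:block}, the action on $V_1$ is a split surjection $L_1\to\GL(V_1)$ whose kernel is a $2$-group. This proves (1).

If $m_1=0$, then $SK_1$ is abelian.
So in (2) we may suppose that $\tilde K_1\neq SK_1$.
Then $A$ is special, $b\geq2$ and $m_b=1$.
The group $\tilde K_1$ is generated by $SK_1$ and $1+x$, where $x$ maps a generator of $A_b$ to an element of order $4$ in $D$ and kills the other summands.
If $b\geq3$, then $x\in2E$, and $\tilde K_1$ is abelian.
If $b=2$, then $A=D\oplus\Z/4\Z$ and $|G/S|=8$.

In (3) we have $\dim A''[2]\geq2$ and $A''\neq2A''$.
By Lemma~\ref{lem:block}, $O$ has at least $32$ elements and at least three non-trivial commutators.
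But $|O\cap\tilde S(A)|\leq2$, and (3) follows.

In (4), if $A$ is cyclic then $G=S$.
Otherwise a map $x$ of order $2$ from one cyclic summand to another gives a non-scalar element $1+x$ of $K_1$.
\end{proof}

\begin{theorem}\label{thm:regular}
If $A$ is regular, then $G$ determines all the multiplicities.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:b}, $G$ determines whether $A$ is regular.
Let $h$ be the least $k\geq0$ such that $2^kA$ is cyclic or divisible, or $\infty$ if there is none.
If $A$ is unbounded then $h=b$; if $A$ is bounded then $h$ is the number of non-trivial layers.
So $G$ determines $h$.
Lemma~\ref{lem:layers} gives $m_k$ for $k<h$.
If $1\leq h<\infty$, then $m_h\geq1$, so $m_h=\rho(L_h)$.
When $h$ is finite, $2^hA$ is divisible if $D\neq0$, and cyclic of order $2^{b-h}$ if $D=0$. This gives $m_k$ for $k>h$.
\end{proof}

\begin{example}
For the group
\begin{equation*}
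A=\Z/2^6\Z\oplus(\Z/2^4\Z)^2\oplus\Z/2^3\Z\oplus\Z/2\Z,
\end{equation*}
the centre of $G$ has order $2^5$, and the non-trivial layers are listed in Table~\ref{tab:layers}.
\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$k$&$|L_k|$&abelian&$\rho(L_k)$&$m_k$\\
\hline
$1$&$2^{23}$&no&$1$&$1$\\
$2$&$2^{15}$&yes&$1$&$0$\\
$3$&$2^{14}$&no&$1$&$1$\\
$4$&$2^5\cdot3$&no&$2$&$2$\\
\hline
\end{tabular}
\caption{Layers and multiplicities}
\label{tab:layers}
\end{table}
\end{example}

\section{Groups which are not regular}\label{sec:small}
For the groups left out of Theorem~\ref{thm:key} we use the centre $Z(P)$ and the second centre $Z_2(P)$ of a largest normal $2$-subgroup $P$.

\begin{lemma}\label{lem:four}
If $b=2$ and $D\neq0$, then $G$ determines $m_1$ and $m_2$.
\end{lemma}
\begin{proof}
Let $P$ be the largest normal $2$-subgroup of the group $H$ of Lemma~\ref{lem:b}.
It is generated by $-1$, by $1+\Hom(F,D)$, and by the group in Lemma~\ref{lem:radical}.
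It contains $M_1$ and $M_2$, so
\begin{equation*}
1+\Hom(F/F[2],D[2])\subset Z(P)\subset1+2E .
\end{equation*}
Hence $Y=C_H(Z(P))$ contains $S$, $P$ and $K_1$, and acts trivially on $F/F[2]\cong V_2$.
So $Y$ is the kernel of $H\to\GL(V_2)$.
This gives $m_2=\rho(H/Y)$ and $\max(m_1,1)=\rho(Y)$.

If $m_1=0$, the derived subgroup of $P$ lies in $1+\Hom(F/F[2],D[2])$, so $P/Z(P)$ is abelian.
If $m_1>0$, then by Lemma~\ref{lem:block} the derived subgroup contains a non-trivial element of $1+2\End A_2$.
Such an element does not commute with $\Hom(F,D)$, so $P/Z(P)$ is not abelian.
\end{proof}

\begin{lemma}\label{lem:eight}
If $b=3$ and $D=0$, then $G$ determines $m_1$, $m_2$ and $m_3$.
\end{lemma}
\begin{proof}
Let $P$ be the largest normal $2$-subgroup of $G$. We first show that
\begin{equation}\label{eq:centre}
Z(P)=\pm(1+4E).
\end{equation}
The right side is central, since $P\subset K_2$.
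If $g\in Z(P)$, then $g=1+2w$ by Lemma~\ref{lem:congruence}.
As $g$ commutes with $1+2E$, the restriction of $w$ to the vector space $4A$ is $0$ or $1$.
After replacing $g$ by $-g$ if necessary, we have $x=g-1\in N$.
Now $x$ commutes with all $y\in\Hom(A_3,A_2)$ and $z\in\Hom(A_2,A_3)$, while $yx=0=xz$.
So $xy=0=zx$.
Thus $x$ kills $A_2$ and has image in $4A_3$, which means that $x\in4E$.
By (\ref{eq:centre}), $C_G(Z(P))=K_2$, and $m_3=\rho(G/K_2)$.

Suppose that $m_2=0$.
Then $P=(1+2E)O$ and $N=4E$, so $Z_2(P)=P$.
Also $\max(m_1,1)=\rho(K_2)$.
If $m_1>0$, then $\Omega$ contains the non-abelian group $O=M_1M_2$.
If $m_1=0$, an element of an elementary abelian normal $2$-subgroup has the form $1+2w$, where $w$ is idempotent on $A/2A$ and commutes there with its conjugates.
This forces $w$ to be $0$ or $1$ on $A/2A$, so $\Omega\subset Z(P)$ is abelian.
Thus $m_1$ is determined.

Suppose that $m_2>0$.
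We claim that $Z_2(P)\subset1+2E$.
In particular $Z_2(P)\neq P$, which distinguishes this case from the previous one.
If $g\in Z_2(P)$ and $1+x\in M_1\cup M_2$, then $gxg\inv-x\in4E$ by (\ref{eq:centre}).
Take $x=a\otimes\phi$ of modulus $1$, with $0\neq a\in2A_2$ and $\phi$ arbitrary.
Since $ga\equiv a$ modulo $4A$, we get $\phi g\inv=\phi$.
Next take $a\in A[2]$ arbitrary, and a non-zero $\phi$ vanishing on $A_1\oplus A_3$.
Since $4E$ kills $A_2$, we get $ga=a$.
The claim follows from Lemma~\ref{lem:congruence}(2).

Hence $Y=C_G(Z_2(P))$ contains $K_1$.
The ideals
\begin{equation*}
\Hom(A/A[4],\,2A\cap A[2])\quad\text{and}\quad\Hom(A/(2A+A[2]),\,4A)
\end{equation*}
are centralized by $P$ modulo $4E$, the quotients being $\Hom(V_3,V_2)$ and $\Hom(V_2,V_3)$.
So $1+x\in Z_2(P)$ for $x$ in either ideal.
By Lemma~\ref{lem:congruence}(1), $Y$ acts trivially on $2A\cap A[2]$ and on $A/(2A+A[2])$.
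It follows that $PY$ is the kernel of the action of $G$ on $V_2\oplus V_3$.
Thus $m_2=\rho(K_2/PY)$ and $\max(m_1,1)=\rho(Y)$.
If $m_1=0$, then $Y\subset1+2E$, and the derived subgroup of $Y$ lies in $Z(P)$.
If $m_1>0$ it does not, since by Lemma~\ref{lem:block} it contains a non-trivial element of $1+2\End A_2$.
\end{proof}

\begin{theorem}\label{thm:invariants}
For every non-zero abelian $2$-group $A$, the group $G$ determines all the multiplicities.
If $b<\infty$, it determines $A$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:b} gives $b$, and the rank of $D$ when $b<\infty$.
If $b=1$, then $m_1$ is $\rho(G)$ or $\rho(H)$, according as $D=0$ or $D\neq0$.
The cases with $b\geq2$ are covered by Theorem~\ref{thm:regular} and Lemmas~\ref{lem:four} and~\ref{lem:eight}.
\end{proof}

\section{Stabilizers of direct summands}\label{sec:summands}
In this section $A$ and $B$ are groups with $b=\infty$.
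Such groups are not in general classified by their multiplicities.

Put $K(A)=\bigcup_kK_k(A)$.
This group contains $1+y$ for all $y\in\Y$ and meets $S$ trivially.
So Lemma~\ref{lem:commutant} gives
\begin{equation}\label{eq:nocentre}
g\in K(A),\quad2^k[g,y]=0\text{ for all }y\in\Y\quad\Longrightarrow\quad g\in K_k(A).
\end{equation}
In particular $K(A)$ has trivial centre.

An \emph{isometry} is an isomorphism $\theta:K(A)\to K(B)$ which maps $K_k(A)$ onto $K_k(B)$ for every $k$.
Thus $g$ and $h$ agree on $2^kA$ exactly when $\theta(g)$ and $\theta(h)$ agree on $2^kB$.
By Lemma~\ref{lem:extend}, $\theta$ induces an isometry $K(2^kA)\to K(2^kB)$.
To \emph{descend $k$ steps} is to replace $A$, $B$ and $\theta$ by $2^kA$, $2^kB$ and this isometry, and all endomorphisms by their restrictions.
Lengths of cyclic idempotents then drop by $k$.

For an idempotent $f$ with bounded image, let $t_f=1-2f\in K(A)$.
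This involution commutes with $K_1(A)$.
Hence, by Lemma~\ref{lem:congruence}(3),
\begin{equation}\label{eq:reflection}
\theta(t_f)=1-2x,\quad\text{where }x\in\End B\text{ and }4(x^2-x)=0 .
\end{equation}
So $x$ restricts to an idempotent of $4B$, again with bounded image.

\begin{lemma}\label{lem:idempotents}
Let $u,v\in E$ be non-zero idempotents with bounded images.
Then some $K(A)$-conjugate of $u$ does not commute with $v$.
\end{lemma}
\begin{proof}
We may suppose that $uv=vu$.
For $y\in(1-u)Eu$ we have $1+y\in K(A)$ and $(1+y)u(1+y)\inv=u+y$.
So it suffices to find such a $y$ which does not commute with $v$.
If $uv=0$, take a non-zero $y\in vEu$.
If $uv\neq0$, take a non-zero $y\in(1-u)(1-v)Euv$.
These exist because a non-zero bounded $2$-group has a non-zero homomorphism to any non-zero abelian $2$-group.
\end{proof}

\begin{lemma}\label{lem:cyclic}
Let $\theta$ be an isometry and let $e\in E$ be a cyclic idempotent of length at least $8$.
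After descending six steps, $\theta(t_e)=t_{e'}$ for a cyclic idempotent $e'$ of the same length as $e$.
\end{lemma}
\begin{proof}
Descend two steps, so that $\theta(t_e)=t_{e'}$ for an idempotent $e'$ with bounded image.
We show that $16e'B$ is cyclic.
If not, then $e'=f_1+f_2$ for orthogonal idempotents with $16f_1\neq0\neq16f_2$.
Choose an idempotent $f_3$ with bounded image, orthogonal to $e'$, such that $16f_3\neq0$.
By (\ref{eq:reflection}),
\begin{equation*}
\theta\inv(t_{f_1})=1-2u,\qquad\theta\inv(t_{f_3})=1-2v .
\end{equation*}
These elements commute with $t_e$, so on $4A$ the maps $u$ and $v$ are idempotents commuting with $e$.

Let $A'=(1-e)A$, and let $g\in K(A')$, extended by the identity on $eA$.
Then $\theta(g)$ commutes with $t_{e'}$, hence with $e'$ on $2B$.
So $\theta(g)t_{f_1}\theta(g)\inv$ commutes with $t_{f_3}$ on $2B$.
It follows that $gug\inv$ commutes with $v$ on $8A$.
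By Lemma~\ref{lem:idempotents}, one of $u,v$ vanishes on $8A'$.
It acts as $0$ or $1$ on the cyclic group $8eA$.
Therefore $t_{f_1}$ or $t_{f_3}$ agrees on $8B$ with $1$ or with $t_{e'}$.
In each of the four cases one of $16f_1$, $16f_2$, $16f_3$ is zero, a contradiction.

Descend four more steps.
A cyclic idempotent $f$ has length $n\geq2$ exactly when $t_f\in K_{n-1}-K_{n-2}$, so the lengths of $e$ and $e'$ agree.
\end{proof}

For a cyclic idempotent $e$ define subgroups of $K(A)$ by
\begin{equation*}
T_e=\Aut(eA),\qquad U_e^+=1+(1-e)Ee,\qquad U_e^-=1+eE(1-e).
\end{equation*}
Then $U_e^+T_e=G\cap(1+Ee)$ is the pointwise stabilizer of $(1-e)A$, and $U_e^-T_e=G\cap(1+eE)$.
By Lemma~\ref{lem:extend}, all these groups map onto their counterparts when we descend.

\begin{theorem}\label{thm:roots}
Let $\theta$ be an isometry with $\theta(t_e)=t_{e'}$, where $e$ and $e'$ are cyclic idempotents of length at least $12$.
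After descending nine steps, $\theta(T_e)=T_{e'}$, and $\theta$ maps $U_e^+$ and $U_e^-$ onto $U_{e'}^+$ and $U_{e'}^-$ in some order.
\end{theorem}
\begin{proof}
Let $\Delta_e=T_e\times K((1-e)A)$ be the group of block diagonal elements of $K(A)$.
It commutes with $t_e$, and an element commuting with $t_e$ is block diagonal on $2A$.
So after one step $\theta(\Delta_e)=\Delta_{e'}$.
Taking centres, $\theta(T_e)=T_{e'}$.

Let $U$ be either of $U_e^\pm$.
Let $z\in T_e$ be multiplication by $3$ or by $3\inv$, chosen so that $zuz\inv=u^3$ for all $u\in U$.
Then $\theta(z)$ acts on $e'B$ as a $2$-adic unit $\lambda$.
Applying the isometry property to $z^2$ shows that $\lambda^2-1$ has valuation $3$.
For $u\in U$ write $g=\theta(u)$ in block form with respect to $B=e'B\oplus(1-e')B$.
The relations $t_eut_e=u\inv$ and $zuz\inv=u^3$ give
\begin{equation*}
g=\mat\alpha\beta\gamma\delta,\qquad
g\inv=\mat\alpha{-\beta}{-\gamma}\delta,\qquad
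g^3=\mat\alpha{\lambda\beta}{\lambda\inv\gamma}\delta .
\end{equation*}
Comparing the diagonal blocks of $gg^3$ and $g^3g$, we find that $\lambda^2-1$ kills $\beta\gamma$ and $\gamma\beta$.

Descend three steps, so that $\beta\gamma=0$ and $\gamma\beta=0$.
Write $g=d+x$, where $d$ is the diagonal part.
Then $x^2=0$, and $gg\inv=1$ gives $d^2=1$ and $dx=xd$.
Hence $g^3=d+3x$, that is,
\begin{equation*}
(\lambda-3)\beta=0,\qquad(\lambda\inv-3)\gamma=0 .
\end{equation*}
Since $3(\lambda-3)+\lambda(\lambda\inv-3)=-8$, one of these two coefficients has valuation at most $3$.

Descend three more steps.
Now either $\beta=0$ for all $u\in U$, or $\gamma=0$ for all $u\in U$.
So $u\mapsto\delta$ is a homomorphism, and its image is elementary abelian.
As $\Delta_e$ normalizes $U$, this image is normal in $K((1-e')B)$.
By Lemma~\ref{lem:identity} and (\ref{eq:nocentre}), $4(\delta-1)=0$.

Descend two last steps.
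Then $\delta=1$, and $\alpha=\pm1$ because $\alpha^2=1$ held before these steps.
If $\alpha=-1$, then $dx=xd$ gives $2x=0$, so $g$ agrees with $t_{e'}$ on $2B$.
Then $u$ agrees with $t_e$ on $2A$, which is false since $4e\neq0$.
Hence $\theta(U)$ lies in $U_{e'}^+$ or in $U_{e'}^-$.

The same conclusion holds for $\theta\inv$.
On each side the two groups are non-trivial and intersect trivially, and the theorem follows.
\end{proof}

\section{Recovering the group from stabilizer orbits}
A \emph{torsion-complete} $2$-group is one which is isomorphic to the torsion subgroup of $\prod_kA_k$, where $A_k$ is a direct sum of cyclic groups of order $2^k$.
Such a group is determined by its multiplicities \cite[\S68]{Fuchs}.
For any abelian $2$-group $B$, the torsion subgroup of $\Hom(B,\Z(2^\infty))$ is torsion-complete, being the torsion subgroup of a reduced algebraically compact group \cite[\S\S46, 68]{Fuchs}.

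\begin{theorem}\label{thm:isometry}
Let $A$ and $B$ be groups with $b=\infty$, and let $\theta:K(A)\to K(B)$ be an isometry.
Then $2^{15}A$ and $2^{15}B$ are isomorphic, or are both torsion-complete.
\end{theorem}
\begin{proof}
Choose orthogonal cyclic idempotents $e_1,e_2,\dotsc$ of $A$, the first of length at least $20$ and each at least twice as long as the one before.
Descend fifteen steps.
The new lengths $n_i$ still satisfy $n_{i+1}\geq2n_i$.
By Lemma~\ref{lem:cyclic} there are cyclic idempotents $e_i'$ of length $n_i$ with $\theta(t_{e_i})=t_{e_i'}$, and the conclusion of Theorem~\ref{thm:roots} holds for each $i$.
The $t_{e'_i}$ commuted after six steps, so the $e_i'$ commute now.
Their images being cyclic of distinct orders, they are orthogonal.
Passing to a subsequence, we may assume that $\theta$ preserves the signs of $U^\pm_{e_i}$ for all $i$, or reverses them for all $i$.

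Put $k_i=\lfloor n_i/2\rfloor$, choose a generator $c_i$ of $e_iA$, and let
\begin{equation*}
Q_i=K_{k_i}\cap U_{e_i}^+T_{e_i}=1+(Ee_i)[2^{k_i}].
\end{equation*}
Any product of two elements of $(Ee_i)[2^{k_i}]$ is zero, because $e_iA[2^{k_i}]\subset2^{k_i}A$.
So $Q_i$ acts simply transitively on the coset $c_i+A[2^{k_i}]$, and $1+x\mapsto xc_i$ is an isomorphism $Q_i\to A[2^{k_i}]$.

Let $y_i\in e_iEe_{i+1}$ send $c_{i+1}$ to $c_i$.
Then $w_i=1+y_i$ generates the cyclic group $U_{e_{i+1}}^+\cap U_{e_i}^-=1+e_iEe_{i+1}$.
For $g=1+x\in Q_i$ we have $y_ix=0$, since $n_{i+1}-k_i\geq n_i$. Hence
\begin{equation}\label{eq:transition}
g\inv w_i\inv gw_i=1+xy_i\in Q_{i+1}.
\end{equation}
This map $Q_i\to Q_{i+1}$ corresponds to the inclusion $A[2^{k_i}]\subset A[2^{k_{i+1}}]$.
Thus $A$ is the direct limit of the $Q_i$ under the commutator maps (\ref{eq:transition}).
It is therefore also the direct limit of the $\theta(Q_i)$ under commutation with the $\theta(w_i)$.
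Write $\theta(w_i)=1+y_i'$ and $E'=\End B$.

Suppose that the signs are preserved.
Then $\theta(Q_i)=1+(E'e_i')[2^{k_i}]$, and $y_i'$ generates $e_i'E'e_{i+1}'$.
We can choose generators $c_i'$ of $e_i'B$ successively so that $y_i'c_{i+1}'=c_i'$.
The computation above, applied to $B$, shows that the limit is $B$. So $A\cong B$.

Suppose that the signs are reversed.
Then $\theta(Q_i)=1+(e_i'E')[2^{k_i}]$, where again all products in $(e_i'E')[2^{k_i}]$ vanish.
The map $y_i'$ generates $e_{i+1}'E'e_i'$, so it embeds $e_i'B$ in $e_{i+1}'B$.
For $1+x\in\theta(Q_i)$ we have $xy_i'=0$, and the commutator in (\ref{eq:transition}) is $1-y_i'x$.
The direct limit of the groups $e_i'B$ under the maps $-y_i'$ is $\Z(2^\infty)$. Hence
\begin{equation*}
A\cong\varinjlim\Hom(B,e_i'B)[2^{k_i}]=\bigcup_i\Hom(B,\Z(2^\infty))[2^{k_i}],
\end{equation*}
and $A$ is torsion-complete.
The same argument for $\theta\inv$ shows that $B$ is torsion-complete.
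\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
Let $A$ and $B$ be non-zero abelian $2$-groups.
If $\Aut A$ and $\Aut B$ are isomorphic as abstract groups, then $A$ and $B$ are isomorphic.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:invariants}, $A$ and $B$ have the same multiplicities, and we may assume that $b=\infty$.
Theorem~\ref{thm:key} then gives $C_k=S\times K_k$ for all $k\geq0$, in both automorphism groups.
So the given isomorphism induces an isomorphism between the groups $(\bigcup_kC_k)/C_0$, which is an isometry $K(A)\to K(B)$.
By Theorem~\ref{thm:isometry}, the groups $2^{15}A$ and $2^{15}B$ are isomorphic or are both torsion-complete.
In the second case they are again isomorphic, since their multiplicities agree.
By Lemma~\ref{lem:extend}, $A\cong B$.
\end{proof}

Leptin \cite{Leptin} and Liebert \cite{Liebert} proved that, for odd $p$, abelian $p$-groups with isomorphic automorphism groups are isomorphic.
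With Theorem~\ref{thm:main} this gives:

\begin{cor}
For every prime $p$, two non-zero abelian $p$-groups are isomorphic if and only if their automorphism groups are isomorphic.
\end{cor}

\end{document}
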